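\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\imod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Primes with a missing digit to large moduli]{Primes with a missing digit: arithmetic progressions to moduli close to the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be a large base. We show that, for almost all moduli $d\le X^{24/49-\delta}$ coprime to $b$, every reduced residue class modulo $d$ contains the expected order of magnitude of primes below $X$ with a missing digit. For arbitrary moduli, the earlier range was $d\le X^{1/3-\delta}$. We also obtain a Bombieri--Vinogradov theorem for these primes, with the maximum over residue classes, to level $X^{4/9-\delta}$.

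The main ingredient is a new Type II estimate for exponential sums in arithmetic progressions, in which the modulus may exceed the shorter variable. It rests on a bound for the additive energy of points on modular hyperbolas.
\end{abstract}

\maketitle

\part{Main results and outline of the proof}

\section{Introduction}

Fix a base $b\ge3$ and a digit $a_0\in\{0,\dots,b-1\}$. For $X=b^k$, let $\cA$ be the set of $k$-digit integers in whose base $b$ expansion $a_0$ does not occur. It has $\asymp X^\zeta$ elements, where $\zeta=\log(b-1)/\log b<1$. We write
\[
\pi_\cA(X)=\#\{p\in\cA\},\qquad \pi_\cA(X;d,c)=\#\{p\in\cA:\ p\equiv c\imod d\}.
\]
Maynard \cite{May1} proved that $\pi_\cA(X)\asymp X^\zeta/\log X$ when $b\ge10$, and he found an asymptotic formula when $b$ is large \cite{May2}.

Nath \cite{Nath} asked whether these primes satisfy the Bombieri--Vinogradov theorem, that is, whether
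\begin{equation}\label{BV}
\sum_{\substack{d\le D\\(d,b)=1}}\max_{(c,d)=1}\Big|\pi_\cA(X;d,c)-\frac{\pi_\cA(X)}{\varphi(d)}\Big|\ll\frac{X^\zeta}{(\log X)^A}
\end{equation}
holds for $D\le X^{1/2-\delta}$ once $b$ is large in terms of $\delta$. Working with von Mangoldt weights and a prescribed last digit, he reached $D\le X^{1/3-\delta}$. For a fixed class $c$ he reached the exponent $4/9$ when the moduli factor suitably, and $1/2$ when they carry well-factorable weights. The last two results give no information about a prime modulus much larger than $X^{1/3}$.

The exponent $1/3$ comes from the exponential sum $\sum_{p\equiv c\,(d)}e(p\theta)$, for which it is due to Todorova and Tolev \cite{TT}. Shao and Ter\"av\"ainen \cite{ST} obtained the same exponent for nilsequences. The improvements of Mikawa \cite{Mik} and Matom\"aki \cite{Mat} require the modulus to factor. We know of no result in the literature that passes $1/3$ for arbitrary moduli.

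Our main theorem treats arbitrary moduli and all residue classes, with an exponent that is within $1/98$ of $1/2$.

\begin{thm}\label{T1}
Let $\delta,A>0$, let $b$ be sufficiently large in terms of $\delta$, and let $X=b^k$ be large. Let $1\le D\le X^{24/49-\delta}$. Then every $d\le D$ with $(d,b)=1$, apart from $O_{A,b,\delta}(D/(\log X)^A)$ exceptions, satisfies
\[
\frac38\cdot\frac{\pi_\cA(X)}{\varphi(d)}\ \le\ \pi_\cA(X;d,c)\ \le\ 4\cdot\frac{\pi_\cA(X)}{\varphi(d)}\qquad\text{for all $c$ with $(c,d)=1$.}
\]
\end{thm}

Since $A$ is arbitrary, the theorem covers almost all prime moduli. It also bounds the least prime with a missing digit in a progression, for which the level $1/3$ gives only $d^{3+\delta}$.

\begin{cor}\label{least}
Let $\delta,A>0$ and let $b$ be sufficiently large in terms of $\delta$. For all but $O_{A,b,\delta}(D/(\log D)^A)$ moduli $d\le D$ coprime to $b$, every reduced class modulo $d$ contains a prime $p\le d^{\,2+1/24+\delta}$ without the digit $a_0$.
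\end{cor}

In a shorter range we obtain \eqref{BV} itself.

\begin{thm}\label{T2}
Let $\delta>0$ and let $b$ be sufficiently large in terms of $\delta$. Then \eqref{BV} holds for $D\le X^{4/9-\delta}$ and every $A>0$.
\end{thm}

Both theorems come from a bilinear estimate that does not involve digits. We measure the distance of $\theta\in\mathbb R$ from the major arcs by
\[
R(\theta):=\min_{q\ge1}\big(q+X\|q\theta\|\big).
\]

\begin{thm}[Type II estimate]\label{T3}
Let $\ell\ge2$ be an integer and let $\delta>0$. Suppose that $1\le N\le X^{1/2}$, $D\ge X^\delta$, $R(\theta)\ge X^\delta$ and
\begin{equation}\label{hyp}
D^{2\ell-1}\le X^{-\delta}\min\big(N^{2\ell},\,X^{\ell-1}N\big).
\end{equation}
Then, for any complex numbers with $|\alpha_m|,|\beta_n|\le1$, we have
\[
\sum_{d\sim D}\max_{(c,d)=1}\Bigg|\sum_{\substack{m\le 2X/N,\ n\le N\\ mn\equiv c\imod d}}\alpha_m\beta_n e(mn\theta)\Bigg|\ll_{\ell,\delta}X^{1-\delta/(50\ell^3)}.
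\]
\end{thm}

Write $N=X^\nu$. The earlier estimate for arbitrary moduli \cite[Corollary 6.3]{Nath} has level $\nu$. For $\nu=(\ell-1)/(2\ell-1)$, Theorem \ref{T3} has level
\[
2\nu(1-\nu)=\tfrac12-2\big(\tfrac12-\nu\big)^2.
\]
We take $\ell=4$ for Theorem \ref{T1} and $\ell=2$ for Theorem \ref{T2}.

\begin{remark}
We do not settle Nath's question in full: between the exponents $4/9$ and $24/49$ we obtain the order of magnitude, but no asymptotic formula. The level in Theorem \ref{T3} tends to $1/2$ as $\ell\to\infty$, but the permitted range of $N$ shrinks, and a very short Type II range cannot detect primes \cite[Theorem 2.1]{FM}.
\end{remark}

\subsection*{Notations}
We write $e(x)=e^{2\pi ix}$, $\cL=\log X$ and $I=[X/b,X)\cap\mathbb Z$. The relation $n\sim N$ means $N<n\le2N$, and $\|x\|$ is the distance from a real number $x$ to the nearest integer. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$. A star on a sum over characters restricts it to primitive ones.

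We always take $X$ to be large. The constant $\eps>0$ is arbitrarily small, and $C$ is a constant that may change from line to line. Implied constants may depend on $A,b,\delta,\ell,\eps$. The exponents in our power savings do not depend on $b$.

\subsection*{Organization of the paper}
Section \ref{setup} states a general equidistribution result, Theorem \ref{T4}. In Part \ref{psieve} we deduce Theorems \ref{T1} and \ref{T2} from it. Part \ref{pexp} contains the exponential sum estimates, including Theorem \ref{T3}. We prove Theorem \ref{T4} in Part \ref{pcircle}.

\section{Set-up and outline of the proof}\label{setup}

Outside Section \ref{typeII}, we take $\ell\in\{2,4\}$ and put
\[
\nu=\frac{\ell-1}{2\ell-1}\in\Big\{\frac13,\frac37\Big\},\qquad y=X^\nu,\qquad z=X^{1-2\nu}\ge X^{1/7}.
\]
We call $n$ \emph{rough} if $P^-(n)\ge z$, and write $1_z$ for the indicator function of the rough integers. A rough $n\in I$ has at most six prime factors. Functions on $I$ are extended by zero. For $G:I\to\mathbb C$, we collect its Type I and Type II sums in the quantity
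\[
\mathcal N(G):=\sum_{m\le y}\Big|\sum_nG(mn)\Big|+\sup_{|\alpha_m|,|\beta_n|\le1}\Big|\sum_{y/b\le m\le X/y}\ \sum_n\alpha_m\beta_nG(mn)\Big|.
\]

\begin{definition}
Let $w:I\to\mathbb R$ be supported on rough integers.
\begin{enumerate}
\item We call $w$ \emph{simple} if, for each $r\le6$, its value at a rough $p_1\cdots p_r\in I$ with $p_1\ge\dots\ge p_r$ is given by a sum of $O(1)$ terms of the following kind: a bounded constant times the indicator function of $O(1)$ conditions $p_1^{a_1}\cdots p_r^{a_r}\le T$, where $a_i\in\mathbb Z$ and $T>0$.
\item We call $w$ \emph{admissible} if it is simple and $\sum_nw(n)G(n)\ll\mathcal N(G)\cL^C$ for all $G:I\to\mathbb C$.
\item We say that $w$ has \emph{density} $\kappa$ if, for each fixed $B$, we have $\sum_{n\in J}w(n)=(\kappa+o(1))|J|/\cL$ uniformly for intervals $J\subset I$ with $|J|\ge X\cL^{-B}$.
\end{enumerate}
\end{definition}

Strict inequalities, and conditions such as $p_i=p_j$, can be expressed in the form required in (1).

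\begin{thm}[General theorem]\label{T4}
Let $\delta>0$, let $b$ be sufficiently large in terms of $\delta$, and let $w$ be admissible. For $D\le X^{2\nu(1-\nu)-\delta}$ and any $A>0$, we have
\begin{equation}\label{gen1}
\sum_{\substack{d\le D\\(d,b)=1}}\max_{(c,d)=1}\Bigg|\sum_{\substack{n\in\cA\\ n\equiv c\imod d}}w(n)-\frac1{\varphi(d)}\sum_{n\in\cA}w(n)\Bigg|\ll\frac{X^\zeta}{\cL^A}.
\end{equation}
If $w$ has density $\kappa$, then also
\begin{equation}\label{gen2}
\sum_{n\in\cA}w(n)=(\kappa+o(1))\frac{b}{\varphi(b)}\cdot\frac{\#\{n\in\cA:(n,b)=1\}}{\cL}.
\end{equation}
\end{thm}

As in \cite{May2,Nath}, the circle method reduces Theorem \ref{T4} to exponential sums in progressions, and any fixed power saving is enough when $b$ is large. Theorem \ref{T1} then follows by constructing an admissible minorant and majorant for the primes.

The new step is Theorem \ref{T3}. The earlier argument applies the Cauchy--Schwarz inequality in both $d$ and $m$, and its diagonal terms force $D<N$. We apply it in $m$ alone. This leaves a sum over $m$ with congruence conditions to two moduli $d,d'$, whose product exceeds the length of the sum.

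We average this sum over grids $m=u+d'j+dj'$ with $j,j'\le K\approx X/(ND)$. On such a grid, the condition modulo $d$ involves only $j$, and the condition modulo $d'$ involves only $j'$. Each condition selects about $L\approx X/D^2$ points of a modular hyperbola, and the phase becomes a bilinear form in these two sets of points. The sets are too small for the large sieve to apply directly. We show, however, that their $\ell$-fold sums are well spread on average, and this suffices when $L^\ell>K$.

Shifting by multiples of a modulus is familiar from the $q$-analogue of van der Corput's method \cite{HB}. The use of H\"older's inequality to pass to $\ell$-fold sums goes back to Vinogradov, and we combine it with the double large sieve of Bombieri and Iwaniec \cite{BI}.

\part{Sieve methods}\label{psieve}

\section{Preliminaries from sieve methods}

\begin{lemma}[Separation of variables]\label{sep}
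Let $u,v$ be functions from the integers in $[1,X]$ to an ordered set. Then $1_{u(m)\le v(n)}=\sum_tc_t\alpha_t(m)\beta_t(n)$ with $|\alpha_t|,|\beta_t|\le1$ and $\sum_t|c_t|\ll\cL$.
\end{lemma}

\begin{proof}
On replacing the values of $u$ and $v$ by their ranks, we may assume that they are integers in $[1,2X]$. The condition then says that $v(n)-u(m)$ lies in a certain interval modulo $4X$. Expand the indicator function of this interval in additive characters.
\end{proof}

The next lemma is a form of the fundamental lemma of Harman's sieve \cite[Chapter 3]{Har}. Let $\mathcal G$ be the set of $n\in I$ that have a divisor in $[y/b,X/y]$.

\begin{lemma}\label{harman}
The bound $\sum_nw(n)G(n)\ll\mathcal N(G)\cL^C$ holds for all $G:I\to\mathbb C$ in each of the following cases:
\begin{enumerate}
\item[(a)] $w(n)=1_z(n)\sum_{t\mid n}g(t)$, where $g$ is bounded and supported on rough $t<y$;
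\item[(b)] $w$ is simple and supported on $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $P(z)=\prod_{p<z}p$, the sum equals
\[
\sum_tg(t)\sum_{f\mid P(z)}\mu(f)\sum_nG(tfn).
\]
The product $tf$ determines $t$ and $f$, so the terms with $tf<y$ contribute $O(\mathcal N(G))$. In the other terms, list the prime factors of $f$ as $p_1>p_2>\cdots$. There is a unique $s$ with $tp_1\cdots p_{s-1}<y\le tp_1\cdots p_s=:m$. Then $y\le m<yz=X/y$, and $m$ determines $t,p_1,\dots,p_s$. Summing over the remaining prime factors of $f$ gives
\[
\sum_{y\le m<X/y}\alpha_m\sum_{P^-(n)\ge P^-(m)}G(mn),\qquad \alpha_m\ll1.
\]
Lemma \ref{sep} completes the proof.

(b) Order the subsets of $\{1,\dots,r\}$. Split the integers $p_1\cdots p_r\in\mathcal G$ according to $r$ and to the first subset $S$ for which $m=\prod_{i\in S}p_i$ lies in $[y/b,X/y]$. Let $n$ be the product of the other primes. Then $m$ determines the $p_i$ with $i\in S$, and $n$ determines the rest. The ordering of the primes, the choice of $S$ and the value of $w$ are therefore described by $O(1)$ conditions of the form $u(m)\le v(n)$. We remove these by Lemma \ref{sep}.
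\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In this section we assume Theorem \ref{T4}.

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\ell=2$, so that $y=z=X^{1/3}$. A rough $n\in I$ is either a prime or a product of two primes, and in the second case $n\in\mathcal G$. By Lemma \ref{harman}, the indicator function of the primes in $I$ is admissible. Now apply \eqref{gen1}.
\end{proof}

The primes have density $1$. Hence \eqref{gen2} shows that $\pi_\cA(X)\asymp X^\zeta/\cL$, and that
\begin{equation}\label{dens}
\sum_{n\in\cA}w(n)=(\kappa+o(1))\pi_\cA(X)
\end{equation}
for every admissible $w$ of density $\kappa$.

For the rest of this section let $\ell=4$, so that $y=X^{3/7}$ and $z=X^{1/7}$. We construct a minorant in the manner of Ford and Maynard \cite{FM}. Let $\mathcal T$ be the set of products $pp'$ with
\[
p>p',\qquad pp'<y,\qquad p\,p'^{\,4}\ge X/b.
\]
These products are rough, since $p'^{\,3}>X^{4/7}/b$. For $n\in I$, put $h(n)=\sum_{t\mid n,\,t<y}\mu(t)$ and
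\[
w^+(n)=1_z(n),\qquad w^-(n)=1_z(n)\Big(h(n)1_{n\notin\mathcal G}-6\,\#\{t\in\mathcal T:t\mid n\}\Big).
\]
Both functions are simple. Writing $1_{n\notin\mathcal G}=1-1_{n\in\mathcal G}$, we see from Lemma \ref{harman} that both are admissible.

\begin{lemma}\label{minorant}
For squarefree $n\in I$ we have $w^-(n)\le1_{n\text{ is prime}}$. The functions $w^\pm$ have densities $\kappa^\pm$ with $\kappa^->3/8$ and $\kappa^+<4$.
\end{lemma}

\begin{proof}
Let $n=p_1\cdots p_r\in I\setminus\mathcal G$, where $p_1>\dots>p_r\ge z$. Call a divisor \emph{small} if it is less than $y$. Since $n\notin\mathcal G$, exactly one of $t$ and $n/t$ is small for each $t\mid n$. A small divisor has at most two prime factors, because $z^3=y$. This rules out $r=6$, and it determines $h(n)$ in the other cases:
\begin{itemize}
\item If $r=1$, then $h(n)=1$. If $r=2$, then $h(n)=0$.
\item If $r=3$, then $h(n)=1-2+1=0$ when $p_1\ge y$, and $h(n)=1-3=-2$ when $p_1<y$.
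\item If $r=4$, all the primes and three of the six pairs are small, so $h(n)=1-4+3=0$.
\item If $r=5$, all the primes and all the pairs are small, so $h(n)=1-5+10=6$.
\end{itemize}
In the last case $p_1p_2\in\mathcal T$, and so $w^-(n)\le0$. This proves the first assertion.

Only $O(X^{6/7})$ rough integers in $I$ fail to be squarefree, so they do not affect the densities. We count the others by the prime number theorem in the usual way (see \cite[Chapter 1]{Har}). With $\omega$ denoting Buchstab's function, we find that $\kappa^+=7\omega(7)$. After dropping the positive contribution of $h$ for $r=5$, we also find that
\[
\kappa^-\ge1-2\iint_{U}\frac{ds\,dt}{st(1-s-t)}-6\iint_{V}\frac{7\omega(7(1-s-t))}{st}\,ds\,dt.
\]
Here $U$ is the triangle $3/7\ge s\ge t\ge1-s-t$, and $V$ is the triangle $s\ge t$, $s+t\le3/7$, $s+4t\ge1$. We have $\omega(u)\le0.57$ for $u\ge2$, so $7\omega(u)<4$ in both places where it occurs.

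The mean of a convex function over a triangle is at most its mean over the vertices. The triangle $U$ has area $1/147$ and vertices $(\frac13,\frac13)$, $(\frac37,\frac27)$, $(\frac37,\frac37)$. At these points the convex function $1/(st(1-s-t))$ equals $27$, $\frac{343}{12}$, $\frac{343}9$, with mean less than $31.24$. The triangle $V$ has area $1/2940$ and vertices $(\frac15,\frac15)$, $(\frac3{14},\frac3{14})$, $(\frac5{21},\frac4{21})$. At these points $1/(st)$ equals $25$, $\frac{196}9$, $\frac{441}{20}$, with mean less than $23$. Therefore
\[
\kappa^-\ge1-\frac{2\cdot31.24}{147}-\frac{24\cdot23}{2940}>0.387.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal E$ be the set of rough $n\in I$ that are not squarefree. For any residue classes $c_d$, the Cauchy--Schwarz inequality gives
\[
\sum_{d\le D}\#\{n\in\mathcal E:n\equiv c_d\imod d\}\ll X^{3/7}\Big(\sum_{d,d'\le D}\frac X{[d,d']}\Big)^{1/2}\ll X^{13/14}\cL^2.
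\]
This is $O(X^\zeta\cL^{-A-2})$ because $b$ is large. We also apply \eqref{gen1} to $w^\pm$, with $A+2$ in place of $A$. It follows that, for all but $O(D\cL^{-A})$ of the moduli, the contribution of $\mathcal E$ and the two discrepancies in \eqref{gen1} are at most $X^\zeta/(D\cL^2)$ in every reduced class. For these moduli, \eqref{dens} and Lemma \ref{minorant} give
\[
(\kappa^--o(1))\frac{\pi_\cA(X)}{\varphi(d)}\le\pi_\cA(X;d,c)\le(\kappa^++o(1))\frac{\pi_\cA(X)}{\varphi(d)}.\qedhere
\]
\end{proof}

For Corollary \ref{least}, apply Theorem \ref{T1} with $X$ equal to the least power of $b$ above $D^{49/24+\delta/2}$, and discard the moduli $d\le D/(\log D)^A$.

\part{Exponential sums}\label{pexp}

\section{Preliminary estimates and Type I estimate}

We abbreviate $R=R(\theta)$. Dirichlet's theorem gives $1\le R\le2X^{1/2}$. It also gives a reduced fraction $a/q$ with $q\le2X/R$ and $|q\theta-a|\le R/(2X)$. By the definition of $R$, this fraction satisfies
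\begin{equation}\label{dir}
|\theta-a/q|\le q^{-2},\qquad R/2\le q\le2X/R.
\end{equation}
Splitting into blocks of $q$ consecutive integers, we obtain
\begin{equation}\label{count}
\#\{1\le v\le V:\|v\theta\|\le\xi\}\ll(V/q+1)(\xi q+1).
\end{equation}
We also have the standard bound $\sum_{v\le V}\min(X/v,\|v\theta\|^{-1})\ll(X/q+V+q)\cL$ for $V\le X$ (see \cite[Lemma 13.7]{IK}). With the Cauchy--Schwarz inequality, it yields
\begin{equation}\label{vino}
\sum_{v\le X^{13/14}}\tau(v)^2\min\Big(\frac Xv,\frac1{\|v\theta\|}\Big)\ll XR^{-1/14}\cL^C.
\end{equation}

\begin{lemma}[Type I estimate]\label{typeI}
For any reduced residue classes $c_d$, we have
\[
\sum_{d\le X^{1/2}}\ \sum_{m\le y}\Bigg|\sum_{\substack{n:\ mn\in I\\ mn\equiv c_d\imod d}}e(mn\theta)\Bigg|\ll XR^{-1/14}\cL^C.
\]
\end{lemma}

\begin{proof}
If the inner sum is not empty, then $mn$ runs through a progression with common difference $v=dm\le X^{13/14}$. Sum the geometric series and use \eqref{vino}.
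\end{proof}

\begin{lemma}[Type II estimate for small moduli]\label{small}
Let $X^{1/4}\le N\le X^{1/2}$ and $|\alpha_m|,|\beta_n|\le1$. Then
\[
\sum_{d\le X^{1/10}}\max_{(c,d)=1}\Bigg|\sum_{\substack{m\le2X/N,\ n\le N\\ mn\equiv c\imod d}}\alpha_m\beta_ne(mn\theta)\Bigg|\ll XR^{-1/28}\cL^C.
\]
\end{lemma}

\begin{proof}
Put $M=2X/N$. Replace the absolute values by unimodular coefficients and apply the Cauchy--Schwarz inequality in $m$. The square of the sum is then
\[
\ll M\sum_{d,d'\le X^{1/10}}\ \sum_{n,n'\le N}\min\Big(\frac M{[d,d']},\frac1{\|(n-n')[d,d']\theta\|}\Big).
\]
The terms with $n=n'$ contribute $O(X^2\cL^3/N)$. In the others put $v=|n-n'|[d,d']\le X^{7/10}$. Each $v$ arises $O(N\tau(v)^2)$ times, and $M/[d,d']\le2X/v$. The result now follows from \eqref{vino}.
\end{proof}

\section{The Type II estimate}\label{typeII}

In this section we prove Theorem \ref{T3}. Here $\ell\ge2$ is arbitrary, and $X$ may be any large real number. We put $\epsilon_i=1$ for $1\le i\le\ell$ and $\epsilon_i=-1$ for $\ell<i\le2\ell$.

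\subsection{A bilinear inequality}
Let $K\ge1$ be an integer. For a finite family $P$ of points $(j,t)\in\{1,\dots,K\}\times\mathbb R/\mathbb Z$, with repetitions allowed, let $E(P)$ be the number of $2\ell$-tuples of members of $P$ such that
\begin{equation}\label{energy}
\sum_{i=1}^{2\ell}\epsilon_ij_i=0,\qquad\Big\|\sum_{i=1}^{2\ell}\epsilon_it_i\Big\|\le\frac1K.
\end{equation}
Put $\Psi(P)=|P|^{2-2/\ell}(KE(P))^{1/\ell^2}$.

\begin{lemma}\label{bilinear}
For any two such families and any coefficients with $|a|,|a'|\le1$, we have
\[
\mathcal B:=\sum_{x=(j,t)\in P}\ \sum_{x'=(j',t')\in P'}a(x)a'(x')e(tj'-t'j)\ll\Psi(P)+\Psi(P').
\]
\end{lemma}

\begin{proof}
Apply H\"older's inequality with exponent $\ell$ to the sum over $P$, and expand the $\ell$-th power. Then do the same to the resulting sum over $(P')^\ell$. We obtain
\[
|\mathcal B|^{\ell^2}\le(|P||P'|)^{\ell(\ell-1)}\Big|\sum_{\mathbf x\in P^\ell}\ \sum_{\mathbf x'\in(P')^\ell}\lambda(\mathbf x)\lambda'(\mathbf x')e(TJ'-T'J)\Big|
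\]
with $|\lambda|,|\lambda'|\le1$. Here $(J,T)$ and $(J',T')$ are the sums of the entries of $\mathbf x$ and $\mathbf x'$, and we take $T,T'\in[0,1)$.

The double large sieve \cite[Lemma 2.4]{BI} states the following. Let $\mathbf u$ and $\mathbf v$ run over finite families in $\mathbb R^2$ with $|u_i|\le U_i$ and $|v_i|\le V_i$. Then
\[
\Big|\sum_{\mathbf u,\mathbf v}\lambda(\mathbf u)\lambda'(\mathbf v)e(\mathbf u\cdot\mathbf v)\Big|^2\ll(1+U_1V_1)(1+U_2V_2)\,Z\,Z',
\]
where $Z$ counts the pairs $\mathbf u,\tilde{\mathbf u}$ with $|u_i-\tilde u_i|\le1/(2V_i)$ for $i=1,2$, and $Z'$ counts the pairs $\mathbf v,\tilde{\mathbf v}$ with $|v_i-\tilde v_i|\le1/(2U_i)$ for $i=1,2$.

Take $\mathbf u=(J,T)$ and $\mathbf v=(-T',J')$, with $U_1=V_2=\ell K$ and $U_2=V_1=1$. Then $Z\le E(P)$ and $Z'\le E(P')$. Hence $|\mathcal B|^2\ll\Psi(P)\Psi(P')$, which implies the lemma.
\end{proof}

\subsection{Points on modular hyperbolas}
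Assume the hypotheses of Theorem \ref{T3}, and set
\[
M=\frac{2X}N,\quad K=\Big\lceil\frac MD\Big\rceil,\quad\rho=\frac ND,\quad L=K\rho,\quad\sigma=\frac\delta{2\ell},\quad Y=X^{\sigma/(10\ell^2)}.
\]
From \eqref{hyp}, $N\le X^{1/2}$ and $D\ge X^\delta$, we get $D\le X^{1/2-\sigma}$ and $N\ge X^\delta$. Thus $KD\asymp M$ and $L\asymp X/D^2$. Using \eqref{hyp} again, we find that
\begin{equation}\label{sizes}
K,\,L,\,M,\,N,\,R\gg X^\sigma,\qquad L^\ell\gg KX^\sigma,\qquad(1+D/N)^{2\ell}\ll DX^{-\sigma}.
\end{equation}

Let $\cD$ be the set of $d\sim D$ whose squarefull part is at most $Y$. For each $d\in\cD$, fix a reduced class $c_d$. For $u,s$ modulo $d$, let $P_d(u,s)$ be the family of points $(j,dn\theta)$ indexed by the solutions of
\[
n(u+sj)\equiv c_d\imod d,\qquad1\le j\le K,\quad1\le n\le N.
\]
Each value of $j$ occurs at most $1+\rho$ times. For a function $F$ of such a family, we write
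\[
\EE\,F(P)=\frac1D\sum_{d\in\cD}\frac1{d^2}\sum_{u,s\imod d}F(P_d(u,s)).
\]

Fix a Schwartz function $\psi\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. Let $1\le r\le2\ell$, and let $j_1,\dots,j_r\in[1,K]$ be distinct integers. For $\mathbf h\in\mathbb Z^r$, let $\gamma(\mathbf h)$ be the greatest common divisor of the coefficients of the binary form
\[
F_{\mathbf h}(U,S)=\sum_{i=1}^rh_i\prod_{i'\ne i}(U+Sj_{i'}),
\]
with $\gamma(\mathbf 0)=0$. Evaluating the form at $(-j_i,1)$ shows that
\begin{equation}\label{content}
\gamma(\mathbf h)\ \Big|\ h_i\prod_{i'\ne i}(j_{i'}-j_i)\qquad(1\le i\le r).
\end{equation}
In particular, $\gamma(\mathbf h)\ne0$ when $\mathbf h\ne\mathbf 0$.

\begin{lemma}[Correlation estimate]\label{corr}
For each $d\in\cD$, let $\xi_1,\dots,\xi_r$ be real numbers, which may depend on $d$, and put
\[
T_d=\frac1{d^2}\sum_{u,s\imod d}\ \prod_{i=1}^r\ \sum_{\substack{n\in\mathbb Z\\ n(u+sj_i)\equiv c_d\imod d}}\psi\Big(\frac nN\Big)e(n\xi_i).
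\]
Let $\mathcal H_d$ be the set of $\mathbf h\in\mathbb Z^r$ with $|h_i/d-\xi_i|\le1/N$ for all $i$. Let $g_d$ be the largest value of $(\gamma(\mathbf h),d)$ on $\mathcal H_d$, with $g_d=0$ if $\mathcal H_d$ is empty. Then
\[
\frac1D\sum_{d\in\cD}|T_d|\ll X^\eps Y\rho^r\Big(X^{-\sigma}+\frac1D\sum_{d\in\cD}\frac{g_d}D\Big)\ll X^\eps Y\rho^r.
\]
\end{lemma}

\begin{proof}
Poisson summation in each $n$ gives $T_d\ll\rho^r\sum_{\mathbf h\in\mathcal H_d}|V_d(\mathbf h)|$, where
\[
V_d(\mathbf h)=\frac1{d^2}\sum_{\substack{u,s\imod d\\(u+sj_i,d)=1\ \forall i}}e\Big(\frac{c_d}d\sum_{i=1}^rh_i\,\overline{(u+sj_i)}\Big)
\]
and the bar denotes the inverse modulo $d$. By the Chinese remainder theorem, $V_d$ is a product of sums of the same shape over the prime powers exactly dividing $d$. Each factor has absolute value at most $1$.

Suppose that $p\,\|\,d$ and $p\nmid\gamma(\mathbf h)$. The phase is homogeneous of degree $-1$ in $(u,s)$. So each punctured line through the origin in the range of summation contributes $p-1$ if $F_{\mathbf h}$ vanishes on it modulo $p$, and $-1$ otherwise. There are at most $r-1$ lines of the first kind, and hence the factor at $p$ is at most $(r+1)/p$ in absolute value. Since $d\in\cD$, it follows that
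\[
T_d\ll\frac{X^\eps Y\rho^r}D\sum_{\mathbf h\in\mathcal H_d}(\gamma(\mathbf h),d)\le\frac{X^\eps Y\rho^r}D\sum_{g\mid d}g\cdot\#\{\mathbf h\in\mathcal H_d:g\mid\gamma(\mathbf h)\}.
\]

The coefficients of $F_{\mathbf h}$ are linear in $\mathbf h$, so the condition $g\mid\gamma(\mathbf h)$ defines a lattice. Taking differences, we see that for $g\mid d$,
\[
\#\{\mathbf h\in\mathcal H_d:g\mid\gamma(\mathbf h)\}\le1_{g\le g_d}+\#\{\mathbf h\ne\mathbf 0:\ |\mathbf h|_\infty\le4D/N,\ g\mid\gamma(\mathbf h)\}.
\]
The first term contributes $O(X^\eps g_d)$ to the sum over $g$. We sum the contribution of the second term over $d$, and obtain at most
\[
\sum_{0<|\mathbf h|_\infty\le4D/N}\ \sum_{g\mid\gamma(\mathbf h)}g\cdot\frac{2D}g\ll X^\eps D\Big(1+\frac DN\Big)^r\ll X^{\eps-\sigma}D^2.
\]
Here we used $0<\gamma(\mathbf h)\le X^{O(1)}$ and \eqref{sizes}. This proves the first bound. The second follows from $g_d\le2D$.
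\end{proof}

\begin{prop}[Energy estimate]\label{enprop}
We have
\[
\EE\,|P|^2\ll X^\eps YL^2\qquad\text{and}\qquad\EE\,E(P)\ll X^{\eps-\sigma/5}\,Y\,\frac{L^{2\ell}}K.
\]
\end{prop}

\begin{proof}
Take all $\xi_i=0$ in Lemma \ref{corr}. It shows that the average number of $r$-tuples in $P$ with prescribed distinct first coordinates is $O(X^\eps Y\rho^r)$. By \eqref{sizes}, we also have
\begin{equation}\label{mult}
\frac{1+\rho}L=\frac1L+\frac1K\ll X^{-\sigma}.
\end{equation}
Hence $\EE|P|^2\ll X^\eps Y(K^2\rho^2+K\rho(1+\rho))\ll X^\eps YL^2$.

We classify the tuples in \eqref{energy} according to which of the $j_i$ coincide. Let $r$ be the number of distinct values. The equation $\sum\epsilon_ij_i=0$ becomes a linear relation between these $r$ values.

\smallskip\noindent\emph{Case 1: the relation is trivial.} Every value occurs at least twice, so $r\le\ell$. By \eqref{mult} and \eqref{sizes}, the contribution is
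\[
\ll X^\eps YK^r\rho^r(1+\rho)^{2\ell-r}\ll X^\eps YL^{2\ell}\big(L^{-\ell}+K^{-\ell}\big)\ll X^{\eps-\sigma}YL^{2\ell}/K.
\]

\smallskip\noindent\emph{Case 2: the relation is non-trivial and $r<2\ell$.} There are at most $K^{r-1}$ choices for the values. By \eqref{mult}, the contribution is
\[
\ll X^\eps YK^{r-1}\rho^r(1+\rho)^{2\ell-r}\ll X^{\eps-\sigma}YL^{2\ell}/K.
\]

\smallskip\noindent\emph{Case 3: $r=2\ell$.} Fix one of the at most $K^{2\ell-1}$ choices of $(j_i)$. We majorize each condition $1\le n_i\le N$ by $\psi(n_i/N)$. For the second condition in \eqref{energy}, we use
\[
1_{\|x\|\le1/K}\le\sum_{m\in\mathbb Z}\psi(K(x+m))=\frac1K\sum_{|a|\le K}\widehat\psi\Big(\frac aK\Big)e(ax).
\]
We then apply Lemma \ref{corr} with $\xi_i=\epsilon_iad\theta$, and write $g_{d,a}$ for the corresponding $g_d$. It remains to prove that
\begin{equation}\label{goal}
\frac1{KD}\sum_{|a|\le K}\ \sum_{d\in\cD}\frac{g_{d,a}}D\ll\frac{X^\eps}W,\qquad W:=X^{\sigma/5}.
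\end{equation}

Every summand is at most $2$. The pairs $(a,d)$ with $a=0$ or $g_{d,a}\le D/W$ are acceptable. Put $\Delta=\prod_{i\ge2}(j_i-j_1)\ne0$. The number of $d\sim D$ with $(\Delta,d)>W$ is $O(X^\eps D/W)$, so these moduli are acceptable too.

For any other pair, \eqref{content} gives an integer $h_1$ with $(h_1,d)>D/W^2$ and $|h_1/d-ad\theta|\le1/N$. In lowest terms, $h_1/d$ has denominator $f\le2W^2$. Hence the positive integer $v=f|a|d$ satisfies
\[
v\ll W^2M,\qquad\|v\theta\|\le2W^2/N.
\]
By \eqref{count}, \eqref{dir} and \eqref{sizes}, the number of such $v$ is
\[
\ll\frac{W^4M}N+\frac{W^2M}q+\frac{W^2q}N+1\ll W^4MX^{-\sigma}=\frac MW.
\]
Each $v$ arises from $O(X^\eps)$ pairs $(a,d)$, and $KD\asymp M$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Each modulus contributes $O(X^{1+\eps}/D)$ trivially, and $O(DY^{-1/2})$ moduli $d\sim D$ lie outside $\cD$. We may therefore restrict to $d\in\cD$, at a cost of $O(X^{1+\eps}Y^{-1/2})$. Call the restricted sum $\mathcal S$. Let $c_d$ attain the maximum, and put
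\[
f_d(m)=\sum_{\substack{n\le N\\ mn\equiv c_d\imod d}}\beta_ne(mn\theta)\qquad(m\in\mathbb Z).
\]
The Cauchy--Schwarz inequality in $m$ gives
\[
\mathcal S^2\le M\sum_{d,d'\in\cD}|\mathcal C(d,d')|,\qquad\mathcal C(d,d'):=\sum_{1\le m\le M}f_d(m)\overline{f_{d'}(m)}.
\]

Substitute $m=u+d'j+dj'$ and average over $1\le j,j'\le K$. Then $u$ lies in an interval $\mathcal U$ of length $O(M)$, which we may choose independently of $d$ and $d'$. We detect the condition $1\le m\le M$ by a Fourier integral, whose kernel has $L^1$ norm $O(\cL)$. Thus
\[
\mathcal C(d,d')\ll\frac{\cL}{K^2}\sum_{u\in\mathcal U}\ \sup_{\phi\in\mathbb R}\Big|\sum_{j,j'\le K}\big(f_d\overline{f_{d'}}\big)(u+d'j+dj')\,e(\phi(d'j+dj'))\Big|.
\]
When we open $f_d$ and $f_{d'}$, the congruences separate into
\[
n(u+d'j)\equiv c_d\imod d,\qquad n'(u+dj')\equiv c_{d'}\imod{d'}.
\]
The phase splits as
\[
(u+d'j+dj')(n-n')\theta=(u+d'j)n\theta-(u+dj')n'\theta+\big((dn\theta)j'-(d'n'\theta)j\big).
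\]
The first term on the right depends only on $(j,n)$, and the second only on $(j',n')$. So Lemma \ref{bilinear} applies with $P=P_d(u,d')$ and $P'=P_{d'}(u,d)$. By the symmetry between $d$ and $d'$, we obtain
\[
\mathcal S^2\ll\frac{M\cL}{K^2}\sum_{d\in\cD}\ \sum_{d'\sim D}\ \sum_{u\in\mathcal U}\Psi(P_d(u,d')).
\]

For fixed $d$, the pair $(u,d')$ lies in any given pair of classes modulo $d$ at most $O(M/D)$ times. Hence
\[
\mathcal S^2\ll\frac{M^2D^2\cL}{K^2}\,\EE\,\Psi(P)\ll\frac{X^2\cL}{L^2}\,\EE\,\Psi(P).
\]
The average $\EE$ has total mass $O(1)$, and $(1-1/\ell)+1/\ell^2\le1$. H\"older's inequality and Proposition \ref{enprop} therefore give
\[
\EE\,\Psi(P)\ll\big(\EE|P|^2\big)^{1-1/\ell}\big(K\,\EE E(P)\big)^{1/\ell^2}\ll X^{\eps-\sigma/(5\ell^2)}YL^2=X^\eps Y^{-1}L^2.
\]
Thus $\mathcal S\ll X^{1+\eps}Y^{-1/2}$. Since $Y^{1/2}=X^{\delta/(40\ell^3)}$, the theorem follows.\qed

\section{Exponential sums with admissible weights}

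Throughout this section $w$ is admissible. When $R$ is small we use Dirichlet characters in place of Theorem \ref{T3}. The next two lemmas follow the classical proof of the Bombieri--Vinogradov theorem.

\begin{lemma}\label{cond}
Let $G:I\to\mathbb C$ be bounded and supported on rough integers. For $d\le X^{1/2}$ and $(c,d)=1$, we have
\[
\sum_{n\equiv c\imod d}G(n)=\frac1{\varphi(d)}\sum_{f\mid d}\ \sumstar_{\chi\imod f}\overline\chi(c)\sum_nG(n)\chi(n)+O\Big(\frac{X^{6/7}}{\varphi(d)}\Big).
\]
\end{lemma}

\begin{proof}
Let $d_n$ be the largest divisor of $d$ coprime to $n$. The coefficient of $G(n)$ on the right is $1_{n\equiv c\,(d_n)}\varphi(d_n)/\varphi(d)$. It agrees with the coefficient on the left unless some prime $p\ge z$ divides both $n$ and $d$. In that case the coefficient on the left is zero. There are $O(1)$ choices for $p$ and $d_n$, and each allows $O(X/(zd_n)+1)$ values of $n\equiv c\imod{d_n}$.
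\end{proof}

With $J$ running over intervals, put
\[
W(\chi)=\max_J\Big|\sum_{n\in J}w(n)\chi(n)\Big|,\qquad
\Delta_w(d)=\max_J\max_{(c,d)=1}\Bigg|\sum_{\substack{n\in J\\ n\equiv c\imod d}}w(n)-\frac1{\varphi(d)}\sum_{n\in J}w(n)\Bigg|.
\]

\begin{lemma}\label{chars}
For $1\le F\le X^{1/2}$, we have
\begin{equation}\label{LS}
\sum_{f\sim F}\frac1{\varphi(f)}\sumstar_{\chi\imod f}W(\chi)\ll\Big(\frac XF+X^{13/14}+FX^{1/2}\Big)\cL^C.
\end{equation}
Moreover, $\sum_{d\le X^{0.49}}\Delta_w(d)\ll X\cL^{-A}$ for every $A>0$.
\end{lemma}

\begin{proof}
The left side of \eqref{LS} equals $\sum_nw(n)G(n)$, where $G=\sum_f\varphi(f)^{-1}\sum^*_\chi\lambda_\chi\chi1_{J_\chi}$ for suitable unimodular $\lambda_\chi$ and intervals $J_\chi\subset I$. So it suffices to bound $\mathcal N(G)$.

By the P\'olya--Vinogradov inequality, the Type I terms with $m\le X^{1/7}$ contribute $O(X^{1/7}F^{3/2}\cL)$, which is acceptable. What remains of $\mathcal N(G)$ is a sum of $O(\cL)$ bilinear forms with $m\sim M$ and $X^{1/7}\ll M\ll X^{2/3}$. By the large sieve in its maximal bilinear form \cite[Chapter 28]{Dav}, each of these is
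\[
\ll F^{-1}(M+F^2)^{1/2}(X/M+F^2)^{1/2}X^{1/2}\cL.
\]
This proves \eqref{LS}.

Since $w$ is simple, for fixed $p_2,\dots,p_r$ the value $w(p_1\cdots p_r)$ is a step function of $p_1\ge z$ with $O(1)$ steps. Applying the Siegel--Walfisz theorem to $p_1$, we get $W(\chi)\ll X\cL^{-A'}$ for non-principal $\chi$ of modulus at most $\cL^B$, for any fixed $A'$ and $B$. Finally, Lemma \ref{cond} gives
\[
\sum_{d\le X^{0.49}}\Delta_w(d)\ll\cL\sum_{1<f\le X^{0.49}}\frac1{\varphi(f)}\sumstar_{\chi\imod f}W(\chi)+X^{6/7}\cL.
\]
Use the Siegel--Walfisz bound for $f\le\cL^B$ and \eqref{LS} for the other $f$, with $B$ large.
\end{proof}

\begin{prop}\label{expsum}
For each $\delta>0$ there is $\eta>0$, depending only on $\delta$, such that for $D\le X^{2\nu(1-\nu)-\delta}$ and all $\theta\in\mathbb R$,
\[
\Sigma(D):=\sum_{d\le D}\max_{(c,d)=1}\Big|\sum_{n\equiv c\imod d}w(n)e(n\theta)\Big|\ll XR(\theta)^{-\eta}\cL^C.
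\]
\end{prop}

\begin{proof}
We may assume that $\delta\le1/500$. We have $\Sigma(D)=\sum_nw(n)G(n)$, where
\[
G(n)=1_I(n)e(n\theta)\sum_{d\le D}\lambda_d1_{n\equiv c_d\imod d}
\]
for suitable unimodular $\lambda_d$ and reduced classes $c_d$. Lemma \ref{typeI} bounds the Type I part of $\mathcal N(G)$.

In the Type II part, both variables are at least $y/b$, and one of them is at most $X^{1/2}$. We split that variable dyadically and remove the condition $mn\in I$ by Lemma \ref{sep}. At the cost of a factor $\cL^C$, we are left with sums of the shape in Lemma \ref{small} and Theorem \ref{T3}, with $X^\nu\ll N\le X^{1/2}$. In particular, Lemma \ref{small} gives
\begin{equation}\label{smallsum}
\Sigma(X^{1/10})\ll XR^{-1/28}\cL^C.
\end{equation}

\smallskip\noindent\emph{Case 1: $R\ge X^{1/500}$.} The moduli up to $X^{1/10}$ are covered by \eqref{smallsum}. We split the others into ranges $d\sim D'$ with $X^{1/10}\le D'\le D$. Our choice of $\nu$ gives
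\[
(2\ell-1)\cdot2\nu(1-\nu)=2\ell\nu=\ell-1+\nu,
\]
so \eqref{hyp} holds for $D'$. Theorem \ref{T3} then saves a fixed power of $X$. This suffices because $R\le2X^{1/2}$.

\smallskip\noindent\emph{Case 2: $R<X^{1/500}$.} By Lemma \ref{cond},
\begin{equation}\label{split}
\Sigma(D)\ll\cL\sum_{f\le D}\frac1{\varphi(f)}\max_{(c,f)=1}\Big|\sumstar_{\chi\imod f}\overline\chi(c)\sum_nw(n)\chi(n)e(n\theta)\Big|+X^{6/7}\cL.
\end{equation}
If $f\le X^{1/10}$, then every rough $n$ is coprime to $f$, and so
\[
\sumstar_{\chi\imod f}\overline\chi(c)\chi(n)=\sum_{g\mid f}\mu(f/g)\varphi(g)1_{n\equiv c\imod g}.
\]
These $f$ contribute $O(\cL^2\Sigma(X^{1/10}))$ to \eqref{split}, which is acceptable by \eqref{smallsum}.

For the larger $f$, use the definition of $R$ to write $\theta=a/q+\beta$ with $q\le R$ and $|\beta|\le R/X$. On rough integers, $e(an/q)$ is a linear combination of the characters $\chi_1$ modulo $q$, with coefficients at most $1$ in absolute value. Partial summation removes $e(n\beta)$ at the cost of a factor $O(R)$.

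Let $\chi'$ be the primitive character that induces $\chi\chi_1$, and let $f'$ be its conductor. Then $f'\mid fq$ and $f\mid f'q$. Hence $\chi'=\chi\chi_1$ on rough integers, and $\varphi(f')\le R\varphi(f)$. For fixed $\chi_1$, the map $\chi\mapsto\chi'$ is injective. By \eqref{LS} and $D\le X^{24/49}$, the terms with $f>X^{1/10}$ therefore contribute
\[
\ll R^3\cL\sum_{X^{1/10}/R<f'\le DR}\frac1{\varphi(f')}\sumstar_{\chi'\imod{f'}}W(\chi')\ll R^4X^{1-1/98}\cL^C\ll XR^{-1}\cL^C.\qedhere
\]
\end{proof}

\part{Circle method}\label{pcircle}

\section{Fourier estimates for the digit function}

Let $\cA_0$ be the set of integers $\sum_{i<k}n_ib^i$ with all $n_i\in\{0,\dots,b-1\}\setminus\{a_0\}$, so that $\cA=\cA_0\cap I$. Put $\widehat F(\theta)=\sum_{n\in\cA_0}e(n\theta)$. We quote two estimates of Maynard \cite[Lemmas 5.3 and 5.4]{May2}.

\begin{lemma}[Maynard]\label{may}
There are constants $\alpha_b,c_b>0$, with $\alpha_b\to0$ as $b\to\infty$, for which the following hold.
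\begin{enumerate}
\item[(a)] If $Q,B\gg1$ and $Q^2B\ll X$, then
\[
\sum_{q\sim Q}\ \sum_{\substack{0\le a<q\\(a,q)=1}}\ \sum_{\substack{|\xi|<B\\ Xa/q+\xi\in\mathbb Z}}\Big|\widehat F\Big(\frac aq+\frac\xi X\Big)\Big|\ll X^\zeta(Q^2B)^{\alpha_b}.
\]
\item[(b)] If $q<X^{1/3}$ has a prime factor not dividing $b$, if $(a,q)=1$, and if $|\beta|<\frac12X^{-2/3}$, then $\widehat F(a/q+\beta)\ll X^\zeta\exp(-c_bk/\log q)$.
\end{enumerate}
\end{lemma}

If $R(\theta)\le R$, then $|\theta-a/q|\le R/(qX)$ for some reduced fraction with $q\le R$. Summing part (a) over dyadic $Q$, we find that
\begin{equation}\label{hybrid}
\sum_{\substack{0\le t<X\\ R(t/X)\le R}}\Big|\widehat F\Big(\frac tX\Big)\Big|\ll X^\zeta R^{2\alpha_b}\qquad(1\le R\ll X^{1/2}).
\end{equation}
The number of terms in this sum is $O(R^2)$.

\section{Proof of Theorem \ref{T4}}

Let $\eta$ be as in Proposition \ref{expsum}, and take $b$ so large that $\alpha_b\le\eta/4$. Let $R_0=\cL^B$, where $B$ is large in terms of $A$ and $\eta$. Put
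\[
Q=b^{\lceil\log R_0/\log 2\rceil},\qquad T=\Big\lfloor\frac X{QR_0^3\cL^{A+2}}\Big\rfloor,\qquad\Phi(\theta)=\frac1T\sum_{s=1}^Te(Qs\theta).
\]
Then $Q\le\cL^{O(1)}$. Moreover, $Q$ is divisible by every $q\le R_0$ whose prime factors all divide $b$.

For each $d\le D$ coprime to $b$, choose a reduced class $c_d$. Let $G_d(n)=w(n)1_{n\equiv c_d\,(d)}$ and $\widehat G_d(\theta)=\sum_nG_d(n)e(n\theta)$. We compare $G_d$ with its average along a short progression. Fourier inversion modulo $X$ gives
\begin{equation}\label{compare}
\sum_{n\in\cA_0}\Big(G_d(n)-\frac1T\sum_{s=1}^TG_d(n+Qs)\Big)=\frac1X\sum_{0\le t<X}\widehat F\Big(\frac tX\Big)\widehat G_d\Big(\frac{-t}X\Big)\Big(1-\Phi\Big(\frac tX\Big)\Big).
\end{equation}
Reduction modulo $X$ introduces no extra terms here, because $QT<X/b$ and $G_d$ vanishes below $X/b$. We show that the absolute value of \eqref{compare}, summed over $d$, is $O(X^\zeta\cL^{-A})$.

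\smallskip\noindent\emph{Minor arcs.} Split the $t$ with $R(t/X)>R_0$ into ranges $R(t/X)\sim R$. By Proposition \ref{expsum} and \eqref{hybrid}, each range contributes $O(X^\zeta R^{2\alpha_b-\eta}\cL^C)$. The total is $O(X^\zeta R_0^{-\eta/2}\cL^C)$, which is acceptable for large $B$.

\smallskip\noindent\emph{Major arcs.} There remain $O(R_0^2)$ values of $t$. For each of them, $t/X=a/q+\beta$ with $(a,q)=1$, $q\le R_0$ and $|\beta|\le R_0/X$. We use the trivial bound $\sum_d|\widehat G_d|\ll X\cL$. If $q\mid Q$, then
\[
1-\Phi(t/X)\ll QTR_0/X\le R_0^{-2}\cL^{-A-2}.
\]
If $q\nmid Q$, then Lemma \ref{may}(b) saves an arbitrary power of $\cL$. Both contributions are acceptable.

\smallskip\noindent\emph{The main term.} Since $w$ is supported on rough integers, the sum over $s$ in \eqref{compare} vanishes unless $(n,b)=1$. When $(n,b)=1$, it is the sum of $w$ over a reduced class modulo $dQ$ in the interval $(n,n+QT]$. Therefore
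\[
\sum_{n\in\cA_0}\frac1T\sum_{s=1}^TG_d(n+Qs)=\frac{\mathcal M}{\varphi(d)}+O\Big(\frac{X^\zeta\Delta_w(dQ)}T\Big),
\]
where
\[
\mathcal M=\frac1{T\varphi(Q)}\sum_{\substack{n\in\cA_0\\(n,b)=1}}\ \sum_{n<m\le n+QT}w(m).
\]
We have $dQ\le X^{0.49}$ and $T\ge X\cL^{-O(1)}$, so Lemma \ref{chars} bounds the sum of the error terms. Altogether,
\[
\sum_{\substack{d\le D\\(d,b)=1}}\Big|\sum_{n\in\cA}G_d(n)-\frac{\mathcal M}{\varphi(d)}\Big|\ll\frac{X^\zeta}{\cL^A}.
\]
The term $d=1$ shows that $\mathcal M=\sum_{n\in\cA}w(n)+O(X^\zeta\cL^{-A})$. As $A$ and the classes $c_d$ are arbitrary, we obtain \eqref{gen1}.

Finally, suppose that $w$ has density $\kappa$, and take $A=2$. Only $O((QT)^\zeta)=o(X^\zeta/\cL)$ elements of $\cA_0$ lie within $QT$ of an endpoint of $I$, and each contributes $O(1)$ to $\mathcal M$. The other elements of $\cA_0\setminus\cA$ contribute nothing. Each remaining $n\in\cA$ with $(n,b)=1$ contributes
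\[
(\kappa+o(1))\frac Q{\varphi(Q)\cL}=(\kappa+o(1))\frac b{\varphi(b)\cL}.
\]
This gives \eqref{gen2} and completes the proof of Theorem \ref{T4}.\qed

\end{document}
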